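\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{W^{s,p}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Gli}{\Gamma\text{-}\liminf}
\newcommand{\Gls}{\Gamma\text{-}\limsup}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
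\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional obstacle problems up to the critical exponent]{Homogenization of fractional obstacle problems with arbitrary stationary obstacles, up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deangelis, Focardi, and Zeppieri recently homogenized fractional $p$-energies pinned on stationary random obstacles. They assume that $sp<n$, that the obstacles have finite intensity, and that they lie in balls whose radii have a finite $(n-sp)$-moment. We remove all three restrictions. For $sp<n$, homogenization holds almost surely for \emph{every} stationary marked point process and arbitrary shapes, and the effective coefficient is the mean capacity per unit volume, finite or not. At the critical exponent $sp=n$ we compute the effective coefficient, which does not depend on the shapes, and prove a dichotomy for every stationary process of balls: either homogenization holds, or along a sequence of scales one ball covers the whole domain. We also give a necessary and sufficient condition for an arbitrary sequence of obstacle sets to produce a given integrable potential.
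\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} Stochastic homogenization, $\Gamma$-convergence, fractional capacity, critical exponent, marked point processes, stationary random sets.

\smallskip
\noindent\textbf{MSC 2020:} 49J45, 35B27, 35R11, 31B15, 60G55.
}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $U\subset\R^n$ be a bounded open set, $p\in(1,\infty)$, and $s\in(0,1)$. We study the energy
\begin{equation}\label{i:energy}
\int_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
\qquad\text{subject to } u=0 \text{ on } T_\eps=\bigcup_{\eps x_i\in U}(\eps x_i+\lambda_\eps K_i),
\end{equation}
and its anisotropic variants. The centers $x_i$ and the shapes $K_i\subset\R^n$ form a stationary marked point process. For the right choice of $\lambda_\eps$ one expects the constraint to be replaced, as $\eps\to0$, by a term $\gamma\int_U|u|^p$.

Deangelis, Focardi, and Zeppieri \cite{DFZ} proved this, in the sense of almost sure $\Gamma$-convergence, under three restrictions:
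\begin{equation}\label{i:old}
sp<n,\qquad \E\,\#\{i:x_i\in Q\}<\infty,\qquad K_i\subset B_{\rho_i}\ \text{ with }\ \E\sum_{x_i\in Q}\rho_i^{n-sp}<\infty .
\end{equation}
Here $Q$ is a unit cube. The first condition excludes, for instance, the half-Laplacian on the line. The second excludes dense families of small obstacles. The third constrains the diameters of the obstacles, although only their capacities appear in the limit. The purpose of this paper is to describe what happens without \eqref{i:old}.

\subsection{A brief literature review}
The capacitary term goes back to Marchenko and Khruslov \cite{MK} and to Cioranescu and Murat \cite{CiMu}. Fractional problems with well separated obstacles were treated by Caffarelli and Mellet \cite{CM} and by Focardi \cite{F1,F2}. See \cite{F3} for the simultaneous limit $s\to1$, and \cite{L} for a compactness theorem when $p=2$.

For local energies, clustering random balls were handled by Giunti, H\"ofer, and Vel\'azquez \cite{GHV} and by Scardia, Zemas, and Zeppieri \cite{SZZ}; see also Ba\c stu\u g \cite{Ba} for sieves. Sato \cite{Sa} allows random compact shapes for the Laplacian, again under a moment condition on the radii of enclosing balls. The closest result to ours is the nonlocal one of \cite{DFZ}.

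At the critical exponent, periodic perforations were studied by Sigalotti \cite{Si} for local energies, and by Brusca and Fusco \cite{BF} for convolution-type and discrete energies with a local limit. For Gagliardo energies with $sp=n$, the logarithmic order of the capacity of small balls is known \cite{Co}, and Parini and Ruf \cite{PR} computed the asymptotic energy of truncated logarithms. We are not aware of a homogenization theorem for \eqref{i:energy} with $sp=n$.

Finally, for local problems it is classical to describe the limit through the capacity of the holes in small cubes or balls \cite{MK,BDM,DMS}. Our deterministic criterion is a nonlocal relative of those results.

\subsection{Main contributions and method of proof}
We prove the following.
\begin{enumerate}[1.]
\item For $sp<n$, no hypothesis other than stationarity is needed (Theorem~\ref{t:sub}). In the ergodic case
\[
\gamma=\E\sum_{x_i\in Q}\cp(K_i)\in[0,\infty].
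\]
The centers may be dense and the shapes may be unbounded.
\item For $sp=n$ and $\lambda_\eps=\exp(-\eps^{-n/(p-1)})$, the coefficient $\gamma$ is an explicit constant times the intensity of the obstacles of positive capacity (Theorem~\ref{t:crit}). For balls we determine exactly when homogenization holds. For a Poisson process with independent radii the condition is $\E(\log_+\rho)^{p-1}<\infty$.
\item Shapes that depend on $\eps$ and have stationary capacities need only lie within distance $o(\eps)$ of their centers (Theorem~\ref{t:shapes}). This cannot be relaxed to $O(\eps)$.
\item Arbitrary sets $T_j$ in a Lipschitz domain produce the term $\int_Ug|u|^p$, with $g\in L^1(U)$, if and only if their capacity density at some vanishing scale converges weakly in $L^1$ to $g$ (Theorem~\ref{t:det}). This also covers stationary random sets with no underlying point process (Corollary~\ref{c:sets}).
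\end{enumerate}

As in \cite{F2,DFZ}, we separate long-range interactions, which give the bulk energy, from short-range ones, which give the capacitary term. The rest of the argument is different. Instead of the Joining Lemma of \cite{AB,F2}, we truncate functions in their values. The truncated functions have small support, so spatial cutoffs cost a negligible fraction of their energy, whatever the geometry and also when $sp=n$. The lower bound follows by integrating a local estimate over all translates of a cube. For the upper bound we take the supremum of the truncated potentials of all obstacles. Overlaps can only decrease its energy, so no decomposition into good and bad obstacles is needed.

The critical case requires two more ingredients. One is the sharp asymptotics of the capacity of small sets, which we obtain by averaging over dilations. The other is a multidimensional variant of Tanny's zero--infinity law \cite{T}.

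\section{Preliminaries and notation}

\subsection{Basic notation}
Throughout, $n\ge1$, $p\in(1,\infty)$, $s\in(0,1)$, and $sp\le n$. We write $|E|$ for Lebesgue measure. The set $U\subset\R^n$ is nonempty, open, and bounded, with $|\partial U|=0$. We denote by $B_r(x)$ the open ball of radius $r$ and by $Q_r(x)$ the open cube of side $r$ centered at $x$. We put $B_r=B_r(0)$, $Q=[-\frac12,\frac12)^n$, and $\Delta_\delta=\{(x,y):|x-y|<\delta\}$. We use the conventions $\sup\emptyset=0$ and $\infty\cdot0=0$.

Fix $\Lambda\ge1$. A \emph{coefficient} is a symmetric Borel function $a:\R^n\times\R^n\to[\Lambda^{-1},\Lambda]$. It is \emph{homogeneous} if $a(x,y)$ depends only on $(x-y)/|x-y|$. Homogeneous coefficients correspond to the kernels considered in \cite{DFZ}. With $Du(x,y)=u(x)-u(y)$, set
\[
\D(u,G)=\int_G a(x,y)\frac{|Du(x,y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad
\K(u,A)=\D(u,A\times A),\qquad \K(u)=\K(u,\R^n).
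\]
Thus $\W(A)=\{u\in L^p(A):\K(u,A)<\infty\}$. Unless otherwise stated, constants $C$ depend only on $n,s,p,\Lambda$ and on their subscripts.

\subsection{Fractional capacity}
Call $w\in\W(\R^n)$ \emph{admissible} for $E\subset\R^n$ if $w\ge1$ a.e.\ on an open set containing $E$. Taking infima over admissible functions, define
\[
\Cp(E)=\inf\big(\K(w)+\|w\|_{L^p(\R^n)}^p\big),\qquad\text{and, if } sp<n,\qquad \cp(E)=\inf\K(w).
\]
The second capacity is the one used in \cite{DFZ}. For homogeneous $a$ both are translation invariant, and $\cp(\lambda E)=\lambda^{n-sp}\cp(E)$. A property holds \emph{q.e.} if it holds outside a set $E$ with $\Cp(E)=0$. Such sets do not depend on $a$ and are preserved by dilations.

We use the following standard facts; see \cite{AH,Wa,BBK}.
\begin{enumerate}[(C1)]
\item Each $u\in\W(A)$, with $A$ open, has a quasicontinuous representative $\tilde u$. Two quasicontinuous functions that agree a.e.\ on an open set agree q.e.\ on it. If $w\in\W(\R^n)$ and $\tilde w\ge1$ q.e.\ on $E$, then $\Cp(E)\le\K(w)+\|w\|_{L^p}^p$.
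\item $\Cp$ is increasing, countably subadditive, and continuous along increasing sequences of arbitrary sets.
\end{enumerate}
The coefficient causes no difficulty here. The inequality in (C1) follows from quasicontinuity. The continuity in (C2) follows from reflexivity, since the sets $\{w:\tilde w\ge1\text{ q.e.\ on }E\}$ are closed and convex.

The \emph{capacity density} of $T\subset\R^n$ at scale $r$ is the function
\[
x\longmapsto r^{-n}\Cp\big(T\cap Q_r(x)\big).
\]
By (C2) it is lower semicontinuous.

\begin{lmm}\label{l:caps}
Let $sp<n$ and $E\subset\R^n$.
\begin{enumerate}[(a)]
\item For $\eta\in(0,1)$ we have $\cp(E)\le\Cp(E)\le(1-\eta)^{-p}\cp(E)+C_\eta\cp(E)^{n/(n-sp)}$.
\item As $R\to\infty$, $\cp(E\cap B_R)\uparrow\cp(E)$. If $\cp(E)<\infty$, then $\cp(E\setminus B_R)\downarrow0$.
\end{enumerate}
\end{lmm}
\begin{proof}
(a) If $w$ is admissible, so is $w'=\min\{1,(w-\eta)_+/(1-\eta)\}$. We have $\K(w')\le(1-\eta)^{-p}\K(w)$. The fractional Sobolev inequality gives $\|w'\|_{L^p}^p\le|\{w>\eta\}|\le C_\eta\K(w)^{n/(n-sp)}$.

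(b) Suppose that $w$ is admissible for $E$, and let $\varphi\in C_c^\infty(B_1)$ equal $1$ near $0$. Then $(1-\varphi(\cdot/R))w$ is admissible for $E\setminus B_R$ and tends to $0$ in $\W(\R^n)$. Since $\cp$ is subadditive, both claims follow when $\cp(E)<\infty$. Finally, if $\sup_R\cp(E\cap B_R)<\infty$, then $\cp(E)\le\Cp(E)<\infty$ by (a) and (C2).
\end{proof}

\subsection{Marked point processes}
\subsubsection{Basic definitions}
Let $(\Omega,\mathscr F,\PP)$ carry a jointly measurable, measure preserving flow $(\tau_y)_{y\in\R^n}$, with invariant $\sigma$-algebra $\I$. A \emph{stationary marked point process} (m.p.p.) is a sequence of random variables $(x_i,m_i)$, with pairwise distinct points $x_i\in\R^n$ and marks $m_i$ in a measurable space, such that the set $N=\{(x_i,m_i):i\in\N\}$ satisfies
\[
N(\tau_y\omega)=\{(x-y,m):(x,m)\in N(\omega)\}.
\]
We do \emph{not} assume local finiteness. The processes of \cite{DFZ}, realized on their canonical space, are a special case. For a measurable function $f\ge0$ of the marks, set
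\[
\av f=\E\Big[\sum_{x_i\in Q}f(m_i)\,\Big|\,\I\Big]\in[0,\infty],\qquad
\mu_\eps^f=\eps^n\sum_if(m_i)\delta_{\eps x_i},\qquad I_\eps=\{i:\eps x_i\in U\}.
\]
If the flow is ergodic, $\av f$ is an ordinary expectation. If $f_k\uparrow f$, then $\av{f_k}\uparrow\av f$ a.s. If $f\ge f_k\downarrow0$, then $\av{f_k}\downarrow0$ a.s.\ on $\{\av f<\infty\}$.

\subsubsection{Ergodic theorems}
We use the ergodic theorem in the following form \cite[Section 7.1]{JKO}. If $X\in L^1(\Omega)$, then almost surely
\begin{equation}\label{e:erg}
\big(x\mapsto X(\tau_{x/\eps}\omega)\big)\rightharpoonup\E[X\,|\,\I](\omega)\quad\text{weakly in }L^1_{\rm loc}(\R^n)\text{ as }\eps\downarrow0.
\end{equation}
For any measurable $X\ge0$, \eqref{e:erg} holds a.s.\ on $\{\E[X|\I]<\infty\}$. To see this, restrict to the invariant events $\{\E[X|\I]\le k\}$.

\begin{lmm}\label{l:erg}
Let $f\ge0$ be a measurable function of the marks.
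\begin{enumerate}[(a)]
\item Almost surely on $\{\av f<\infty\}$, the measures $\mu^f_\eps$ converge vaguely to $\av f\,dx$, and
\[
\eps^n\sum_{i\in I_\eps}f(m_i)\to\av f|U|,\qquad \eps^n\sup_{i\in I_\eps}f(m_i)\to0 .
\]
\item If $X_k=\sup\{f(m_i):x_i\in2^{-k}Q\}$, then $2^{kn}\E[X_k|\I]\uparrow\av f$ almost surely.
\end{enumerate}
\end{lmm}
\begin{proof}
(a) For $X=\sum_{x_i\in Q}f(m_i)$ we have $X(\tau_{x/\eps}\omega)=\eps^{-n}\mu_\eps^f(x+\eps Q)$. This is the convolution of $\mu_\eps^f$ with a probability density supported in $-\eps Q$. So \eqref{e:erg} gives local bounds on the mass, and then vague convergence. The two limits follow because the limit measure charges neither $\partial U$ nor points.

(b) This is a weighted form of Korolyuk's theorem (cf.\ \cite[Section 9.3]{DVJ}). Partition $Q$ into $2^{kn}$ translates $Q'$ of $2^{-k}Q$, and put $Y_k=\sum_{Q'}\sup\{f(m_i):x_i\in Q'\}$. By stationarity, $\E[Y_k|\I]=2^{kn}\E[X_k|\I]$. Any finitely many of the points lie in different cubes once $k$ is large. Hence $Y_k\uparrow\sum_{x_i\in Q}f(m_i)$, and monotone convergence applies.
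\end{proof}

\section{Statement of the main results}

\subsection{Assumptions}\label{s:ass}
In Theorems~\ref{t:sub} and \ref{t:crit} the coefficient $a$ is homogeneous, and $(x_i,K_i)$ is a stationary m.p.p.\ whose marks are subsets of $\R^n$. Put $\rho_i=\sup_{y\in K_i}|y|$. We only ask that $\rho_i$ and the capacities of $K_i\cap B_R$ and $K_i\setminus B_R$ be measurable functions of the mark. The obstacle set is
\[
T_\eps=\bigcup_{i\in I_\eps}(\eps x_i+\lambda_\eps K_i),\qquad
\lambda_\eps=\begin{cases}\eps^{n/(n-sp)}&\text{if }sp<n,\\ \exp(-\eps^{-n/(p-1)})&\text{if }sp=n.\end{cases}
\]

\subsection{The functionals}
For $T\subset\R^n$ and measurable $g:U\to[0,\infty]$, define on $L^p(U)$
\begin{align*}
\F[T](u)&=\begin{cases}\K(u,U)&\text{if }u\in\W(U)\text{ and }\tilde u=0\text{ q.e.\ on }T\cap U,\\+\infty&\text{otherwise,}\end{cases}\\
\G_g(u)&=\K(u,U)+\int_Ug|u|^p\,dx .
\end{align*}
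In particular, $\G_\infty$ vanishes at $u=0$ and is $+\infty$ elsewhere. All $\Gamma$-limits are taken in $L^p(U)$. Convergence as $\eps\downarrow0$ means convergence along every vanishing sequence. The exceptional null sets below do not depend on the sequence.

\subsection{The main results}

\begin{thm}[The case $sp<n$]\label{t:sub}
Let $sp<n$. For every stationary m.p.p.\ as in Section~\ref{s:ass}, almost surely $\F[T_\eps]$ $\Gamma$-converges to $\G_\gamma$ as $\eps\downarrow0$, where
\[
\gamma=\E\Big[\sum_{x_i\in Q}\cp(K_i)\,\Big|\,\I\Big]\in[0,\infty].
\]
\end{thm}

For $sp=n$, let $\mathscr L$ be the class of functions $\ell(x)=\log|x|+\psi(x/|x|)$, with $\psi$ bounded and Borel on $\Sph$. Define
\begin{equation}\label{e:kappa}
\kappa=\inf_{\ell\in\mathscr L}J(\ell),\qquad
J(\ell)=\int_{\Sph}\int_{\R^n}a(\sigma,y)\frac{|\ell(\sigma)-\ell(y)|^p}{|\sigma-y|^{2n}}\,dy\,d\mathcal H^{n-1}(\sigma).
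\end{equation}
We will see that $0<\kappa<\infty$, and that for $a\equiv1$
\begin{equation}\label{e:kappa1}
\kappa=\mathcal H^{n-1}(\Sph)\int_{\R^n}\frac{\big|\log|y|\big|^p}{|e_1-y|^{2n}}\,dy .
\end{equation}
For $n=1$ and $p=2$ this equals $2\pi^2$.

\begin{thm}[The case $sp=n$]\label{t:crit}
Let $sp=n$. Consider a stationary m.p.p.\ as in Section~\ref{s:ass} in which each $K_i$ is bounded, and put
\[
\gamma=\kappa\;\E\big[\#\{i:x_i\in Q,\ \Cp(K_i)>0\}\,\big|\,\I\big]\in[0,\infty].
\]
Almost surely, exactly one of the following alternatives occurs:
\begin{enumerate}[(A)]
\item $\eps^n\sup_{i\in I_\eps}(\log_+\rho_i)^{p-1}\to0$ as $\eps\downarrow0$;
\item there are $\eps_j\to0$ and $i_j\in I_{\eps_j}$ with $\lambda_{\eps_j}\rho_{i_j}\to\infty$.
\end{enumerate}
Moreover, the following statements hold almost surely.
\begin{enumerate}[(i)]
\item If (A) occurs, or if $\gamma=\infty$, then $\F[T_\eps]$ $\Gamma$-converges to $\G_\gamma$.
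\item If $K_i=B_{\rho_i}$ for all $i$ and $\gamma<\infty$, then $\F[T_\eps]$ $\Gamma$-converges to $\G_\gamma$ if and only if (A) occurs.
\item Alternative (A) occurs if $\av{(\log_+\rho)^{p-1}}<\infty$. For a Poisson process of finite positive intensity with i.i.d.\ marks independent of the points, (A) occurs if and only if $\E(\log_+\rho)^{p-1}<\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with \cite{DFZ}]
For $K_i=B_{\rho_i}$, and under \eqref{i:old}, Theorem~\ref{t:sub} reduces to the main result \cite[Theorem 3.2]{DFZ}. Here are two examples with $0<\gamma<\infty$ that violate \eqref{i:old}. The first is a process of finite intensity with shapes $B_1\cup B_1(t_ie_1)$, where $t_i$ has infinite $(n-sp)$-moment. The second is the Poisson process of balls with intensity $dx\otimes\rho^{-1-\alpha}\one_{(0,1)}(\rho)\,d\rho$, where $0<\alpha<n-sp$. In this example $T_\eps\cap U$ is dense in $U$ for every $\eps$.
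\end{rmk}

\begin{rmk}[The range of exponents]
If $sp>n$, functions of bounded energy are locally equi-H\"older. Pinning on asymptotically dense sets then forces the limit to vanish. So a finite positive constant $\gamma$ can only arise when $sp\le n$.
\end{rmk}

\subsection{Generalizations to varying shapes and arbitrary sets}
In the next result only the capacities are stationary. The shapes may depend on $\eps$ and $\omega$ in any way.

\begin{thm}[Varying shapes]\label{t:shapes}
Let $sp\le n$, let $a$ be any coefficient, and let $(x_i,\gamma_i)$ be a stationary m.p.p.\ with marks in $[0,\infty)$. Put $\gamma=\E[\sum_{x_i\in Q}\gamma_i\,|\,\I]\in[0,\infty]$. Almost surely, $\F[\bigcup_{i\in I_\eps}S^i_\eps]$ $\Gamma$-converges to $\G_\gamma$ for every family of sets $S_\eps^i$ such that
\begin{enumerate}[(S1)]
\item $\Cp(S^i_\eps)=\eps^n\gamma_i$ for all $\eps$ and all $i\in I_\eps$;
\item $\eps^n\#\{i\in I_\eps:\gamma_i>\delta,\ S^i_\eps\not\subset B_{\delta\eps}(\eps x_i)\}\to0$ for every $\delta>0$.
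\end{enumerate}
If $sp<n$, the same holds with $\cp$ in place of $\Cp$ in (S1).
\end{thm}

\begin{rmk}[On assumption (S2)]
Let $sp<n$. Suppose that $S^i_\eps\subset B_{\lambda_\eps\rho_i}(\eps x_i)$ for a stationary m.p.p.\ $(x_i,\rho_i)$ of finite intensity. By Lemma~\ref{l:erg}(a), the upper limit in (S2) is at most $|U|\av{\one_{\{\rho>R\}}}$ for every $R\in\N$, so it is zero. Thus Theorem~\ref{t:shapes} contains the random shape theorem \cite[Theorem 3.6]{DFZ}, and its moment condition can be dropped.

On the other hand, an inclusion $S_\eps^i\subset B_{2t\eps}(\eps x_i)$ with $t\in(0,1)$ fixed does not suffice, however small $t$ is. Let $a\equiv1$, and take the points $z$ and $z+te_1$, with $z$ in a uniformly shifted copy of $\Z^n$. Assign to both the ball $B_{\lambda_\eps}(\eps z)$. The obstacles form a periodic array with effective constant $\cp(B_1)$, whereas $\gamma=2\cp(B_1)$.
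\end{rmk}

The next theorem is deterministic and allows the coefficients to oscillate. Given coefficients $a_j$, we write $\D_j,\K_j,\Cp_j,\F_j$ for the corresponding objects. The functional $\G_g$ is always built from $a$.

\begin{thm}[A necessary and sufficient condition]\label{t:det}
Let $sp\le n$, and let $a_j,a$ be coefficients with $a_j\overset{*}{\rightharpoonup}a$ in $L^\infty$. Let $T_j\subset U$ be arbitrary sets, and let $0\le g\in L^1(U)$ be extended by zero. If there are $r_j\to0$ such that
\begin{equation}\label{e:criterion}
r_j^{-n}\Cp_j\big(T_j\cap Q_{r_j}(\cdot)\big)\rightharpoonup g\quad\text{weakly in }L^1(\R^n),
\end{equation}
then $\F_j[T_j]$ $\Gamma$-converges to $\G_g$. If $U$ is Lipschitz, the converse holds as well.
\end{thm}

\begin{cor}[Stationary random sets]\label{c:sets}
Let $a$ be homogeneous and $\eps_j\to0$. Let $T_j(\omega)\subset\R^n$ satisfy $T_j(\tau_y\omega)=T_j(\omega)-\eps_jy$. Assume that $X_j=\eps_j^{-n}\Cp(T_j\cap Q_{\eps_j}(0))$ is measurable, that $X_j\to X$ a.s., and that $\E\sup_jX_j<\infty$. Then almost surely $\F[T_j]$ $\Gamma$-converges to $\G_\gamma$ with $\gamma=\E[X|\I]$.
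\end{cor}

\section{Some technical auxiliary results}

\subsection{Truncations and cutoffs}
In this subsection $a$ is any coefficient. The first lemma is a standard Faber--Krahn type inequality (cf.\ \cite[Lemma 6.1]{DPV}).

\begin{lmm}\label{l:FK}
Let $A$ be an open cube or $\R^n$, and let $w\in\W(A)$. If $Z=\{w\ne0\}$ has finite measure and $|Z|\le|A|/2$, then
\[
\|w\|_{L^p(A)}^p\le C|Z|^{sp/n}\K(w,A).
\]
\end{lmm}
\begin{proof}
We may assume $|Z|>0$. Each $x\in Z$ lies in a cube $Q'\subset A$ of volume $2|Z|$. Since $|Q'\setminus Z|\ge|Z|$, we get $\int_{A\setminus Z}|x-y|^{-n-sp}dy\ge C^{-1}|Z|^{-sp/n}$. Multiply by $|w(x)|^p$ and integrate over $Z$.
\end{proof}

\begin{lmm}\label{l:cut}
Let $A$ be open, and let $\varphi:\R^n\to[0,1]$ be $d^{-1}$-Lipschitz and vanish outside $A$. For every measurable $w:\R^n\to\R$,
\begin{align}
\K(\varphi w)^{1/p}&\le\K(w,A)^{1/p}+Cd^{-s}\|w\|_{L^p(A)},\label{e:cut1}\\
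\K((1-\varphi)w)^{1/p}&\le\K(w)^{1/p}+Cd^{-s}\|w\|_{L^p(A)}.\label{e:cut2}
\end{align}
\end{lmm}
\begin{proof}
Put $H(x,y)=\big(|w(x)|\one_A(x)+|w(y)|\one_A(y)\big)|D\varphi(x,y)|$. Distinguishing which of $x,y$ lie in $A$, we find
\[
|D(\varphi w)|\le\one_{A\times A}|Dw|+H,\qquad |D((1-\varphi)w)|\le|Dw|+H.
\]
Now use Minkowski's inequality and $\int_{\R^n}\min\{1,|z|/d\}^p|z|^{-n-sp}dz=Cd^{-sp}$.
\end{proof}

The next lemma takes the place of the Joining Lemma in the lower bound.

\begin{lmm}\label{l:local}
For each $\eta\in(0,1)$ there is $\theta=\theta(\eta,n,s,p,\Lambda)>0$ with the following property. Let $r\le1$, $E\subset Q_r(x)$, $A=Q_{(1+\eta)r}(x)$, and $t\ne0$. If $v\in\W(A)$, $\tilde v=0$ q.e.\ on $E$, and $\fint_A|v-t|^p\le\theta|t|^p$, then
\[
(1-\eta)^p|t|^p\Cp(E)\le(1+\eta)\K(v,A).
\]
\end{lmm}
\begin{proof}
Let $w=(1-\eta-v/t)_+/(1-\eta)$ on $A$. Then $\tilde w=1$ q.e.\ on $E$, and
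\[
\K(w,A)\le(1-\eta)^{-p}|t|^{-p}\K(v,A).
\]
Where $w\ne0$ we have $|v-t|>\eta|t|$, so $|\{w\neq0\}|\le\theta\eta^{-p}|A|$. For $\theta\le\eta^p/2$, Lemma~\ref{l:FK} gives
\[
\|w\|_{L^p(A)}\le C_\eta\theta^{s/n}r^s\K(w,A)^{1/p}.
\]
Take $d=\eta r/2$ and $\varphi=\min\{1,\dist(\cdot,\R^n\setminus A)/d\}$, which equals $1$ on $Q_r(x)$. By (C1) and \eqref{e:cut1},
\[
\Cp(E)\le\K(\varphi w)+\|w\|^p_{L^p(A)}\le\big[(1+C_\eta\theta^{s/n})^p+C_\eta\theta^{sp/n}\big]\K(w,A).
\]
The bracket is at most $1+\eta$ when $\theta$ is small.
\end{proof}

For the upper bound we need almost optimal potentials whose $L^p$ norm is negligible compared with their energy.

\begin{lmm}\label{l:pot}
Let $\eta\in(0,1)$ and $\Cp(E)<c<\infty$. There is an admissible $w$ for $E$, with values in $[0,1]$, such that
\[
\K(w)\le(1-\eta)^{-p}c,\qquad\|w\|_{L^p}^p\le C_\eta c^{1+sp/n}.
\]
\end{lmm}
\begin{proof}
Choose an admissible $w_0$ with values in $[0,1]$ and $\K(w_0)+\|w_0\|_{L^p}^p\le c$. Put $w=(w_0-\eta)_+/(1-\eta)$. Then $|\{w\ne0\}|\le c\eta^{-p}$, and Lemma~\ref{l:FK} applies with $A=\R^n$.
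\end{proof}

\begin{lmm}\label{l:dense}
Let $0\le g\in L^1(U)$. If a lower semicontinuous functional on $L^p(U)$ is at most $\G_g$ on $\W(U)\cap C_b(U)$, then it is at most $\G_g$ everywhere.
\end{lmm}
\begin{proof}
Truncation does not increase $\G_g$, so it suffices to consider a bounded $u\in\W(U)$. We use the Meyers--Serrin argument. Let $(\varphi_k)\subset C_c^\infty(U)$ be a locally finite partition of unity. By \eqref{e:cut1}, $\varphi_ku\in\W(\R^n)$. Mollify each $\varphi_ku$ with an error at most $2^{-k}\delta$ in that space, keeping the supports locally finite in $U$, and sum over $k$. As $\delta\to0$ we obtain smooth functions converging to $u$ in $\W(U)$ and, along a sequence, a.e. Their truncations $u_\delta$ at the levels $\pm\|u\|_\infty$ converge to $u$ in $L^p(U)$. By dominated convergence, $\limsup\G_g(u_\delta)\le\G_g(u)$.
\end{proof}

\subsection{Capacity of small sets at the critical exponent}
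For $a\equiv1$, Step 2 below amounts to the computation for truncated logarithms in \cite{PR}. The main point is the matching lower bound.

\begin{prop}\label{p:log}
Let $sp=n$ and let $a$ be homogeneous. Then $0<\kappa<\infty$, and \eqref{e:kappa1} holds if $a\equiv1$. For every $R\ge1$,
\[
\lim_{\lambda\downarrow0}|\log\lambda|^{p-1}\Cp(\lambda K)=\kappa
\]
uniformly over all sets $K\subset B_R$ with $\Cp(K)\ge1/R$.
\end{prop}
\begin{proof}
Write $d\pi=a(\sigma,y)|\sigma-y|^{-2n}dy\,d\mathcal H^{n-1}(\sigma)$, so that $J(\ell)=\int|D\ell|^pd\pi$. Replace $(x,y)$ by $(e^t\sigma,e^ty)$ in the definition of $\K$. Since $n+sp=2n$ and $a$ is homogeneous, every Borel $w$ satisfies
\begin{equation}\label{e:polar}
\K(w)=\int\Big(\int_\R|w(e^t\sigma)-w(e^ty)|^p\,dt\Big)d\pi(\sigma,y).
\end{equation}

\emph{Step 1: the constant.} We have $J(\log|\cdot|)<\infty$, because $p=n/s>n$ makes $|\sigma-y|^{p-2n}$ locally integrable in $y$. If $a\equiv1$, then $J$ is convex and rotation invariant. Averaging $\psi$ over $O(n)$ and using Jensen's inequality gives $J(\ell)\ge J(\log|\cdot|)$ for all $\ell\in\mathscr L$. This proves \eqref{e:kappa1}. Since $a\ge\Lambda^{-1}$, it also gives $\kappa>0$ in general.

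\emph{Step 2: the upper bound.} Let $L=|\log\lambda|$ be large, let $\ell\in\mathscr L$, and put $L'=L-\log R-\sup|\psi|$. Define $\Phi(t)=\min\{1,(-t)_+/L'\}$ and $w=\Phi\circ\ell$. Then $w=1$ on $B_{\lambda R}\setminus\{0\}$, and
\[
\|w\|^p_{L^p}\le (L')^{-p}\int(-\ell)_+^p\,dx=O(L^{-p}).
\]
We have $\ell(e^tx)=\ell(x)+t$, and
\[
\int_\R|\Phi(\alpha+t)-\Phi(\beta+t)|^pdt\le|\alpha-\beta|^p\|\Phi'\|_{L^p}^p=(L')^{1-p}|\alpha-\beta|^p .
\]
So \eqref{e:polar} gives $\K(w)\le(L')^{1-p}J(\ell)$. Therefore $\limsup L^{p-1}\Cp(B_{\lambda R})\le\kappa$.

\emph{Step 3: reduction to an annulus.} Take $\lambda_j\to0$ and sets $K_j\subset B_R$ with $\Cp(K_j)\ge1/R$. Put $L_j=|\log\lambda_j|$ and $c_j=\Cp(\lambda_jK_j)+L_j^{-p}$. By Step 2, $c_j\to0$. Fix $\eta\in(0,1)$.

Lemma~\ref{l:pot} gives admissible functions $w_j$ for $\lambda_jK_j$ with $\|w_j\|_{L^p}^p=o(c_j)$. Multiply them by a fixed cutoff between $B_{1/2}$ and $B_1$, use \eqref{e:cut1}, and dilate by $1/\lambda_j$. Dilations do not change $\K$. We obtain admissible functions $v_j$ for $K_j$ with
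\[
0\le v_j\le1,\qquad v_j=0\text{ outside }B_{1/\lambda_j},\qquad\K(v_j)\le\big((1-\eta)^{-p}+o(1)\big)c_j .
\]

Let $A=Q_{4R}(0)$, let $\varphi$ be a Lipschitz cutoff equal to $1$ on $B_R$ and to $0$ outside $A$, and let $b_j=\fint_Av_j$. By Jensen's inequality, $\|v_j-b_j\|^p_{L^p(A)}\le C_R\K(v_j)$. The function $\varphi(v_j-b_j)$ equals $1-b_j$ a.e.\ near $K_j$. Hence \eqref{e:cut1} gives
\[
(1-b_j)^p/R\le(1-b_j)^p\Cp(K_j)\le C_R\K(v_j)\to0 .
\]
Thus $v_j\to1$ in $L^p(A)$.

Now put $z_j=(1-\eta-v_j)_+/(1-\eta)$. Then $|A\cap\{z_j\ne0\}|\to0$, so $\|z_j\|^p_{L^p(A)}=o(c_j)$ by Lemma~\ref{l:FK}. By \eqref{e:cut2}, for large $j$ a Borel representative $\zeta_j$ of $(1-\varphi)z_j$ satisfies
\begin{equation}\label{e:zeta}
0\le\zeta_j\le1,\quad\zeta_j=0\text{ on }B_1,\quad\zeta_j=1\text{ outside }B_{e^{L_j}},\quad
\K(\zeta_j)\le\big((1-\eta)^{-2p}+o(1)\big)c_j .
\end{equation}

\emph{Step 4: averaging over dilations.} For $x\ne0$ define
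\[
\ell_j(x)=\int_\R\big(\zeta_j(e^tx)-\one_{\{t>0\}}\big)\,dt .
\]
Then $\ell_j(e^\tau x)=\ell_j(x)+\tau$, and $|\ell_j|\le L_j$ on $\Sph$. So $\ell_j\in\mathscr L$. Moreover,
\[
\ell_j(\sigma)-\ell_j(y)=\int_\R\big(\zeta_j(e^t\sigma)-\zeta_j(e^ty)\big)\,dt .
\]
By \eqref{e:zeta}, the integrand is bounded by $1$ and vanishes outside an interval of length $L_j+|\log|y||$. Where $|\log|y||\le\sqrt{L_j}$ we apply H\"older's inequality and \eqref{e:polar}. Elsewhere we bound the integral by the length of that interval. This yields
\[
\kappa\le J(\ell_j)\le\big(L_j+\sqrt{L_j}\big)^{p-1}\K(\zeta_j)+C\int_{\sqrt{L_j}}^\infty(L_j+t)^pe^{-nt}\,dt .
\]
The last term tends to zero. By \eqref{e:zeta}, $\kappa\le(1-\eta)^{-2p}\liminf_jL_j^{p-1}\Cp(\lambda_jK_j)$. Let $\eta\to0$. Since $\lambda_j$ and $K_j$ were arbitrary, the convergence is uniform.
\end{proof}

\subsection{A zero--infinity law}
Tanny \cite{T} proved that $\limsup Y_k/k\in\{0,\infty\}$ a.s.\ for nonnegative stationary sequences. We need the following variant.

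\begin{lmm}\label{l:01}
Let $(x_i,R_i)$ be a stationary m.p.p.\ with marks in $[0,\infty)$. Almost surely, either $\eps\sup_{i\in I_\eps}R_i\to0$, or there are $\eps_j\to0$ and $i_j\in I_{\eps_j}$ with $\eps_jR_{i_j}=2$. The second case has probability one for an independently marked Poisson process of finite positive intensity with $\E R^n=\infty$.
\end{lmm}
\begin{proof}
Fix a ball $B\Subset U$. For $M\in\N$ put
\[
W_M=\bigcup_{R_i>M}\big(x_i-\tfrac12R_iB\big),\qquad W_\infty=\bigcap_MW_M .
\]
These random sets are stationary. By \eqref{e:erg}, almost surely, for all $M\in\N\cup\{\infty\}$,
\[
d_M:=\lim_{r\to\infty}\frac{|W_M\cap B_r|}{|B_r|}=\PP(0\in W_M\,|\,\I).
\]
In particular $d_M\downarrow d_\infty$ almost surely.

Suppose that there is $y\in W_\infty$. Choose $i_j$ with $R_{i_j}>j$ and $x_{i_j}\in y+\frac12R_{i_j}B$, and put $\eps_j=2/R_{i_j}$. Then $\eps_jx_{i_j}\in\eps_jy+B\subset U$ for large $j$. This is the second case.

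Suppose instead that $W_\infty=\emptyset$, so that $d_M\to0$. If the first case fails, there are $c>0$, $\eps_j\to0$, and $i_j\in I_{\eps_j}$ with $\eps_jR_{i_j}\ge c$. Then $R_{i_j}\to\infty$, and $|x_{i_j}|/R_{i_j}$ is bounded. Hence there is $C'$, independent of $j$ and $M$, such that for every $M$ and all large $j$
\[
x_{i_j}-\tfrac12R_{i_j}B\subset W_M\cap B_{C'R_{i_j}} .
\]
It follows that $d_M\ge2^{-n}|B|/|B_{C'}|$ for all $M$, a contradiction.

In the Poisson case, the number of indices with $R_i>M$ and $x_i\in\frac12R_iB$ is a Poisson variable. Its mean is a positive multiple of $\E[R^n\one_{\{R>M\}}]=\infty$. So $0\in W_\infty$ almost surely.
\end{proof}

\section{Proof of the main results}

\subsection{Deterministic bounds}
In this subsection $a_j\overset{*}{\rightharpoonup}a$ are coefficients and $T_j\subset\R^n$ are arbitrary sets. The kernels are bounded outside $\Delta_\delta$. Hence, if $u_j\to u$ in $L^p(U)$, then
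\begin{equation}\label{e:far}
\D_j(u_j,U^2\setminus\Delta_\delta)\to\D(u,U^2\setminus\Delta_\delta)\qquad\text{for every }\delta>0.
\end{equation}
We begin with the lower bound.

\begin{prop}\label{p:lower}
Let $r_j\to0$ and $g_j=r_j^{-n}\Cp_j(T_j\cap Q_{r_j}(\cdot))$. Suppose that $0\le h_j\rightharpoonup h$ weakly in $L^1_{\rm loc}(U)$, and that $|V\cap\{g_j<h_j\}|\to0$ for every compact $V\subset U$. Then $\Gli\F_j[T_j]\ge\G_h$.
\end{prop}
\begin{proof}
Let $u_j\to u$ in $L^p(U)$. Passing to a subsequence, we may assume that $\F_j[T_j](u_j)<\infty$ for all $j$. Fix $\eta\in(0,1)$, $\delta>0$, and a compact set $V\subset U$ on which $|u|$ is bounded and bounded away from zero. Put $A_j(x)=Q_{(1+\eta)r_j}(x)$. For large $j$ this cube lies in $U$ for all $x\in V$. By the continuity of translations in $L^p$,
\[
\int_V\fint_{A_j(x)}|u_j(y)-u(x)|^p\,dy\,dx\to0 .
\]
Let $\theta$ be as in Lemma~\ref{l:local}. Let $V_j$ be the set of $x\in V$ such that $g_j(x)\ge h_j(x)$ and the inner average above is at most $\theta|u(x)|^p$. Then $|V\setminus V_j|\to0$. For $x\in V_j$, Lemma~\ref{l:local} with $t=u(x)$ gives
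\[
(1-\eta)^p|u(x)|^ph_j(x)\le(1+\eta)\,r_j^{-n}\K_j(u_j,A_j(x)).
\]
We integrate over $V_j$. A given pair $(y,z)$ belongs to $A_j(x)^2$ for a set of $x$ of measure at most $(1+\eta)^nr_j^n$. For large $j$, only pairs in $U^2\cap\Delta_\delta$ occur. By Fubini's theorem,
\[
(1-\eta)^p\int_{V_j}|u|^ph_j\,dx\le(1+\eta)^{n+1}\D_j(u_j,U^2\cap\Delta_\delta).
\]
The $h_j$ are equi-integrable on $V$, so the integral on the left tends to $\int_V|u|^ph$. Together with \eqref{e:far}, this gives
\[
\liminf_j\K_j(u_j,U)\ge\D(u,U^2\setminus\Delta_\delta)+\frac{(1-\eta)^p}{(1+\eta)^{n+1}}\int_Vh|u|^p\,dx .
\]
Finally let $\delta,\eta\to0$, and let $V$ exhaust $\{u\ne0\}$ up to a null set.
\end{proof}

The upper bound holds for any covering by sets of small capacity, however they overlap.

\begin{prop}\label{p:upper}
Suppose that $T_j\cap U\subset\bigcup_{k\in\N}E_{jk}$ and $\sup_k\Cp_j(E_{jk})\to0$. Let $u\in\W(U)\cap C_b(U)$ and $t_{jk}=\sup_{E_{jk}\cap U}|u|$. Then
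\[
\big(\Gls\F_j[T_j]\big)(u)\le\K(u,U)+\Sigma,\qquad \Sigma:=\limsup_j\sum_kt_{jk}^p\Cp_j(E_{jk}).
\]
\end{prop}
\begin{proof}
Assume $\Sigma<\infty$ and fix $\eta\in(0,1)$. Apply Lemma~\ref{l:pot} to $E_{jk}$ with $c_{jk}=\Cp_j(E_{jk})+2^{-j-k}$, and call the resulting function $w_{jk}$. Put $v_j=\sup_kt_{jk}w_{jk}$. Pointwise,
\[
v_j^p\le\sum_kt_{jk}^pw_{jk}^p,\qquad|Dv_j|^p\le\sum_kt_{jk}^p|Dw_{jk}|^p .
\]
Therefore
\[
\limsup_j\K_j(v_j)\le(1-\eta)^{-p}\Sigma,\qquad
\|v_j\|_{L^p}^p\le C_\eta\big(\sup_kc_{jk}\big)^{sp/n}\sum_kt_{jk}^pc_{jk}\to0 .
\]
On $U$ define
\[
u_j=\operatorname{sign}(u)\,(|u|-v_j)_+ .
\]
Since $|u_j-u|\le v_j$, we have $u_j\to u$ in $L^p(U)$. The map $(\alpha,\beta)\mapsto\operatorname{sign}(\alpha)(|\alpha|-\beta)_+$ is $1$-Lipschitz in each variable on $\R\times[0,\infty)$. Hence $|Du_j|\le|Du|+|Dv_j|$, and $u_j\in\W(U)$ for large $j$. By (C1), $\tilde v_j\ge t_{jk}\ge|u|$ q.e.\ on $E_{jk}\cap U$. So $\tilde u_j=0$ q.e.\ on $T_j\cap U$.

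Using \eqref{e:far} outside $\Delta_\delta$ and Minkowski's inequality inside, we obtain
\[
\limsup_j\K_j(u_j,U)\le\K(u,U)+\Big[\big(\Lambda^2\D(u,U^2\cap\Delta_\delta)\big)^{1/p}+(1-\eta)^{-1}\Sigma^{1/p}\Big]^p .
\]
Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

When applying Proposition~\ref{p:upper} we use the functions
\[
\psi_d(x)=\sup\{|u(y)|^p:y\in U\cap B_d(x)\},\qquad 0<d\le1 .
\]
They are lower semicontinuous, uniformly bounded, and vanish outside a fixed bounded set. Since $|\partial U|=0$, we have $\psi_d\to|u|^p\one_U$ a.e.\ as $d\to0$.

\subsection{Bounds for marked point processes}
In this subsection $a$ is any fixed coefficient, $(x_i,m_i)$ is a stationary m.p.p., and $f\ge0$ is a measurable function of the marks.

\begin{prop}\label{p:pplower}
Let $f$ be bounded. Almost surely, $\Gli\F[T_\eps]\ge\G_{\av f}$ for every family of sets $T_\eps$ such that, for all $\delta>0$,
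\begin{equation}\label{e:L}
\eps^n\#\big\{i\in I_\eps:\Cp\big(T_\eps\cap B_{\delta\eps}(\eps x_i)\big)<\eps^n(f(m_i)-\delta)\big\}\to0 .
\end{equation}
\end{prop}
\begin{proof}
Fix $k\in\N$ and a rational $\delta>0$, and let $X_k$ be as in Lemma~\ref{l:erg}(b). Let $g_\eps$ be the capacity density of $T_\eps$ at the scale $r_\eps=(2^{-k}+2\delta)\eps$, and put
\[
h_\eps(x)=(2^{-k}+2\delta)^{-n}\big(X_k(\tau_{x/\eps}\omega)-\delta\big)_+ .
\]
Let $V\subset U$ be compact, $x\in V$, and $\eps$ small. The number $X_k(\tau_{x/\eps}\omega)$ is the supremum of $f(m_i)$ over the indices with $\eps x_i\in x+\eps2^{-k}Q$. Each such index belongs to $I_\eps$ and satisfies $B_{\delta\eps}(\eps x_i)\subset Q_{r_\eps}(x)$. So $g_\eps(x)\ge h_\eps(x)$, unless one of these indices is counted in \eqref{e:L}. Each counted index affects a set of $x$ of measure at most $\eps^n$. Hence $|V\cap\{g_\eps<h_\eps\}|\to0$.

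By \eqref{e:erg} and Proposition~\ref{p:lower}, $\Gli\F[T_\eps]\ge\G_h$ with
\[
h=(2^{-k}+2\delta)^{-n}\,\E[(X_k-\delta)_+\,|\,\I].
\]
Let $\delta\to0$ and then $k\to\infty$, and use Lemma~\ref{l:erg}(b). Only countably many null sets have been discarded, and none of them depends on $T_\eps$.
\end{proof}

\begin{prop}\label{p:ppupper}
Almost surely on $\{\av f<\infty\}$, we have $\Gls\F[\bigcup_{i\in I_\eps}S_\eps^i]\le\G_{\av f}$ for every family of sets $S^i_\eps$ such that
\begin{gather}
\sum_{i\in I_\eps}\big(\Cp(S^i_\eps)-\eps^nf(m_i)\big)_+\to0,\label{e:U1}\\
\sum_{i\in I_\eps}\Cp\big(S^i_\eps\setminus B_d(\eps x_i)\big)\to0\quad\text{for every }d>0.\label{e:U2}
\end{gather}
If $sp<n$, it suffices to have \eqref{e:U1} and \eqref{e:U2} with $\cp$ in place of $\Cp$.
\end{prop}
\begin{proof}
By \eqref{e:U1} and Lemma~\ref{l:erg}(a), $\sup_{i\in I_\eps}\Cp(S^i_\eps)\to0$. Let $u\in\W(U)\cap C_b(U)$ and $0<d<1/3$. Apply Proposition~\ref{p:upper} to the covering by the sets $S^i_\eps\cap B_d(\eps x_i)$ and $S^i_\eps\setminus B_d(\eps x_i)$. By \eqref{e:U1} and \eqref{e:U2},
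\[
\Sigma\le\limsup_{\eps\downarrow0}\int\psi_d\,d\mu^f_\eps\le\av f\int\psi_{3d}\,dx .
\]
The second inequality follows from Lemma~\ref{l:erg}(a), because mollifying $\psi_{2d}$ at scale $d$ gives a function in $C_c(\R^n)$ between $\psi_d$ and $\psi_{3d}$. Let $d\to0$ and use Lemma~\ref{l:dense}.

Now suppose that the hypotheses hold for $\cp$. Then $\sup_i\cp(S^i_\eps)\to0$, and $\sum_i\cp(S^i_\eps)$ stays bounded. By Lemma~\ref{l:caps}(a), $\Cp(E)\le(1+o(1))\cp(E)$ uniformly over $i\in I_\eps$ and $E\subset S_\eps^i$. So the hypotheses hold for $\Cp$ too.
\end{proof}

\subsection{Proofs of the stochastic theorems}
When $\gamma=\infty$ the upper bound is trivial, since $\F[T](0)=0$. In the next three proofs we therefore establish it only on $\{\gamma<\infty\}$.

\begin{proof}[Proof of Theorem~\ref{t:sub}]
For $R\in\N$ let $f_R(K)=\cp(K\cap B_R)$, a bounded function. If $\eps$ is so small that $\lambda_\eps R\le\delta\eps$, then for every $i\in I_\eps$
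\[
\Cp\big(T_\eps\cap B_{\delta\eps}(\eps x_i)\big)\ge\cp\big(\lambda_\eps(K_i\cap B_R)\big)=\eps^nf_R(K_i).
\]
So the set in \eqref{e:L} is empty, and $\Gli\F[T_\eps]\ge\G_{\av{f_R}}$. By Lemma~\ref{l:caps}(b), $\av{f_R}\uparrow\gamma$. This proves the lower bound.

For the upper bound we apply the $\cp$ version of Proposition~\ref{p:ppupper}, with $f=\cp$ and $S^i_\eps=\eps x_i+\lambda_\eps K_i$. The sum in \eqref{e:U1} is zero by scaling. For each $R\in\N$ and small $\eps$, the sum in \eqref{e:U2} is at most
\[
\eps^n\sum_{i\in I_\eps}\cp(K_i\setminus B_R),
\]
which tends to $|U|\av{\cp(\cdot\setminus B_R)}$. On $\{\gamma<\infty\}$ this vanishes as $R\to\infty$, by Lemma~\ref{l:caps}(b) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Put $q=n/(p-1)$, and apply Lemma~\ref{l:01} to $R_i=(\log_+\rho_i)^{1/q}$. Its first case is (A). In its second case,
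\[
\lambda_{\eps_j}\rho_{i_j}=\exp\big((2^q-1)\eps_j^{-q}\big)\to\infty ,
\]
which is (B). The alternatives exclude each other, because $\lambda_\eps\rho_i\ge1$ implies $\eps R_i\ge1$. Statement (iii) follows from Lemma~\ref{l:erg}(a) and the last part of Lemma~\ref{l:01}.

We turn to (i). Note that $|\log\lambda_\eps|^{1-p}=\eps^n$. Set
\[
f(K)=\kappa\one_{\{\Cp(K)>0\}},\qquad f_R(K)=\kappa\one_{\{\Cp(K\cap B_R)\ge1/R\}} .
\]
Then $\av f=\gamma$, and $f_R\uparrow f$ by (C2). Apply Proposition~\ref{p:log} to the sets $K_i\cap B_R$. By uniformity, the set in \eqref{e:L}, with $f_R$ in place of $f$, is empty for small $\eps$. Proposition~\ref{p:pplower} and $R\to\infty$ give $\Gli\F[T_\eps]\ge\G_\gamma$, in either alternative.

Assume now (A) and $\gamma<\infty$. Put $\lambda'_\eps=2\lambda_\eps\max\{1,\sup_{i\in I_\eps}\rho_i\}$. By (A), $\log\lambda_\eps'=-(1+o(1))\eps^{-q}$. For $i\in I_\eps$, the set $S_\eps^i=\eps x_i+\lambda_\eps K_i$ lies in $B_{\lambda_\eps'}(\eps x_i)$, and it has zero capacity if $K_i$ does. Proposition~\ref{p:log} for the unit ball therefore gives
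\[
\Cp(S^i_\eps)\le(1+o(1))\,\eps^nf(K_i)\qquad\text{uniformly in }i\in I_\eps .
\]
With Lemma~\ref{l:erg}(a), this yields \eqref{e:U1}. The sets in \eqref{e:U2} are empty for small $\eps$. So Proposition~\ref{p:ppupper} completes the proof of (i).

Finally, suppose that the shapes are balls and that (B) occurs. Then $U\subset T_{\eps_j}$ for large $j$, so $\F[T_{\eps_j}]=\G_\infty$. Together with (i), this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shapes}]
Take $f_R(t)=\min\{t,R\}$ in Proposition~\ref{p:pplower}. By (S1), and by $\Cp\ge\cp$ in the second version, every index counted in \eqref{e:L} is also counted in (S2). The lower bound follows as $R\to\infty$.

For the upper bound take $f(t)=t$ in Proposition~\ref{p:ppupper}, with the capacity used in (S1). The sum in \eqref{e:U1} is zero. Let $\delta\in(0,1)$ be rational, and put $f^\delta(t)=t\one_{\{t\le\delta\text{ or }t>1/\delta\}}$. For $\delta\eps<d$, the sum in \eqref{e:U2} is at most
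\[
\eps^n\sum_{i\in I_\eps}f^\delta(\gamma_i)+\delta^{-1}\eps^n\#\{i\in I_\eps:\gamma_i>\delta,\ S^i_\eps\not\subset B_{\delta\eps}(\eps x_i)\} .
\]
By (S2) and Lemma~\ref{l:erg}(a), this tends to $|U|\av{f^\delta}$. On $\{\gamma<\infty\}$ the latter vanishes as $\delta\to0$.
\end{proof}

\subsection{Proof of the deterministic criterion}

\begin{proof}[Proof of Theorem~\ref{t:det}]
\emph{Step 1: sufficiency.} Let $g_j$ be the function on the left of \eqref{e:criterion}. The lower bound is Proposition~\ref{p:lower} with $h_j=g_j$.

For the upper bound fix $u\in\W(U)\cap C_b(U)$ and $\eta\in(0,1)$. Put $l_j=(1-\eta)r_j$ and $d_j=\sqrt n\,r_j$. For every $y$, the cubes $Q_{r_j}(z)$ with $z\in y+l_j\Z^n$ cover $\R^n$. Their capacities tend to zero uniformly. Indeed, by comparison it suffices to check this for $a\equiv1$, where it follows from scaling if $sp<n$ and from Proposition~\ref{p:log} if $sp=n$. Averaging over $y\in[0,l_j)^n$, we find $y_j$ such that
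\[
\sum_{z\in y_j+l_j\Z^n}\psi_{d_j}(z)\Cp_j\big(T_j\cap Q_{r_j}(z)\big)\le(1-\eta)^{-n}\int\psi_{d_j}g_j\,dx .
\]
By Egorov's theorem and the equi-integrability of $(g_j)$, the last integral tends to $\int_Ug|u|^p$. Apply Proposition~\ref{p:upper}, let $\eta\to0$, and use Lemma~\ref{l:dense}.

\emph{Step 2: a capacity bound.} Suppose now that $U$ is Lipschitz and that $\F_j[T_j]$ $\Gamma$-converges to $\G_g$. We claim that there is $C_0=C_0(n,s,p,\Lambda,U)$ such that, for every cube $A$,
\begin{equation}\label{e:capbound}
\limsup_j\Cp_j(T_j\cap A)\le C_0\int_Ag\,dx .
\end{equation}
Let $\varphi:\R^n\to[0,1]$ be Lipschitz and equal to $1$ on $A$. Let $u_j$ be a recovery sequence for $\varphi|_U$. By \eqref{e:far},
\[
\D_j(u_j,U^2\cap\Delta_\delta)\to\D(\varphi,U^2\cap\Delta_\delta)+\int_Ug\varphi^p\,dx .
\]
The functions $v_j=\varphi-u_j$ tend to $0$ in $L^p(U)$, so their energy outside $\Delta_\delta$ tends to zero. Letting $\delta\to0$, we get $\limsup_j\K_j(v_j,U)\le C\int_Ug\varphi^p$. Also $\tilde v_j=1$ q.e.\ on $T_j\cap A$. There is a bounded extension operator $\W(U)\to\W(\R^n)$ \cite[Theorem 5.4]{DPV}. Applying (C1) to the extensions of $v_j$ gives
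\[
\limsup_j\Cp_j(T_j\cap A)\le C_0\int_Ug\varphi^p\,dx.
\]
Letting $\varphi\downarrow\one_{\overline A}$ proves \eqref{e:capbound}.

\emph{Step 3: necessity.} For fixed $r>0$ put
\[
g_{j,r}(x)=r^{-n}\Cp_j(T_j\cap Q_r(x)),\qquad G_r(x)=C_0\fint_{Q_r(x)}g .
\]
The functions $g_{j,r}$ are bounded and have bounded support, uniformly in $j$. By \eqref{e:capbound} and dominated convergence, $(g_{j,r}-G_r)_+\to0$ in $L^1$ as $j\to\infty$. Moreover $G_r\to C_0g$ in $L^1$ as $r\to0$. A diagonal argument gives $r_j\to0$ with $(g_{j,r_j}-C_0g)_+\to0$ in $L^1$.

By the Dunford--Pettis theorem, $(g_{j,r_j})$ is relatively weakly compact in $L^1(\R^n)$. Any weak limit $g'$ of a subsequence satisfies $0\le g'\le C_0g$, so it vanishes outside $U$. Step 1, applied along that subsequence, gives $\G_{g'}=\G_g$. Testing with Lipschitz functions shows that $g'=g$. Hence \eqref{e:criterion} holds.
\end{proof}

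\begin{proof}[Proof of Corollary~\ref{c:sets}]
The capacity density of $T_j$ at scale $\eps_j$ is $h_j(x)=X_j(\tau_{x/\eps_j}\omega)$. We argue as in Breiman's generalized ergodic theorem. Put $Y_k=\sup_{j\ge k}|X_j-X|$, so that $\E[Y_k|\I]\downarrow0$ a.s. For $j\ge k$,
\[
|h_j(x)-X(\tau_{x/\eps_j}\omega)|\le Y_k(\tau_{x/\eps_j}\omega).
\]
Applying \eqref{e:erg} to $X$ and to each $Y_k$, we find that almost surely $h_j\rightharpoonup\gamma$ weakly in $L^1_{\rm loc}(\R^n)$.

The capacity density of $T_j\cap U$ is at most $h_j$. It equals $h_j$ on any compact subset of $U$ for large $j$, and it vanishes at distance more than $\sqrt n\,\eps_j$ from $U$. Since $|\partial U|=0$ and the $h_j$ are locally equi-integrable, it converges weakly in $L^1(\R^n)$ to $\gamma\one_U$. The conclusion follows from Theorem~\ref{t:det}.
\end{proof}

\end{document}
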